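\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,array}
\usepackage[hidelinks]{hyperref}
\newcommand{\tO}{\widetilde O}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\MaxFlow}{\operatorname{MaxFlow}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\title{Star Potentials Certify Global Minimum Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A minimum cut is easy to exhibit, but the standard proofs that no smaller cut
exists are long: they consist of $n-1$ flows, or of as many spanning trees as
the cut has capacity. We show that $O(\log n)$ potentials per vertex, each of
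$O(\log(nW))$ bits, certify the exact minimum cut of an undirected graph with
integer capacities at most $W$. The same holds for the minimum Steiner cut of
any terminal set $T$. We start from Trabelsi's rounded potentials for a single
flow and let them take values in a star, so that one potential bounds the
isolating cuts of all terminals together. A second potential then allows half
of the terminals to be discarded.

Every check is local, which leads to new bounds in three models:
\begin{itemize}
\item \textbf{Broadcast proof-labeling.} Labels of
$O(\log|T|\cdot\log(n+p))$ bits certify that the minimum cut equals $p$, for
arbitrary capacities. Edge connectivity therefore has a polylogarithmic local
certificate at every value. The earlier schemes known to us need polynomially
many bits in the worst case.
\item \textbf{Online annotated streaming.} Minimum Steiner cut has total cost
$\tO(n)$ for polynomially bounded capacities, which is tight up to logarithmic
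factors.
\item \textbf{Deterministic algorithms.} Minimum Steiner cut reduces to
$O(\log^2|T|)$ maximum-flow calls, with no randomness and no expander
decomposition.
\end{itemize}
\end{abstract}

\section{Introduction}
Edmonds' branching theorem~\cite{Edm73} supplies the classical proof that a
graph has edge connectivity $p$. A cut of capacity $p$ gives the upper bound.
For the lower bound, replace each edge by two opposite arcs and pack $p$
spanning arborescences. Alternatively, fix a root and send a flow of value $p$
to each of the other $n-1$ vertices. The cut costs one bit per vertex, whereas
either lower-bound witness can place polynomially many numbers on a vertex.

This matters when a network has to check its own connectivity. In a
proof-labeling scheme~\cite{KKP10}, every vertex receives a label, reads the
labels of its neighbors, and accepts or rejects. Labels of logarithmic size
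are known for many basic properties~\cite{KKP10,GS16}, including several forms
of $2$- and $3$-connectivity~\cite{BFP24}. For two terminals,
Trabelsi~\cite{Tra26} recently certified a maximum-flow value $p$ with
$O(\log(n+p))$ bits per vertex. He encodes a flow by clipped differences of
vertex potentials, rounds the potentials, and uses the integrality of cuts to
absorb the resulting errors in conservation. For global connectivity, his
scheme has to be repeated $n-1$ times.

Fast minimum-cut algorithms do not directly give short labels. Those based on
sampling~\cite{Kar00,LP20} would let a dishonest prover choose the sample. The
deterministic ones~\cite{LP20,HLRW24,DL24} rely on global decompositions that
we do not know how to verify from short labels. To our knowledge, the
following question has been open even for simple graphs with unit capacities.
\begin{center}
\emph{Can edge connectivity be certified with polylogarithmically many bits
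per vertex, however large it is?}
\end{center}

We answer it affirmatively. Let $\lambda(T)$ be the minimum capacity of a cut
with vertices of $T$ on both sides. Thus $\lambda(V)$ is the global minimum
cut, and $|T|=2$ is the case treated in~\cite{Tra26}.

\begin{theorem}[Exact min-cut certificate; see Section~\ref{sec:cert}]
\label{thm:main}
Let $G$ be an undirected graph with $n$ vertices, $m$ edges and integer
capacities at most $W\ge1$. Let $T\subseteq V$ with $|T|\ge2$, and let $p\ge0$
be an integer. The verifier of Box~1 accepts some certificate if and only if
$\lambda(T)=p$. When $\lambda(T)=p$, it accepts one with
$O(\log|T|\cdot\log(nW))$ bits per vertex, using $O((n+m)\log|T|)$ arithmetic
operations on $O(\log(nW))$-bit integers.
\end{theorem}

\begin{figure}[t]
\noindent\fbox{\begin{minipage}{0.97\linewidth}
\textbf{Box 1. An exact minimum-cut certificate.}

\smallskip
\textbf{Star potentials.} A star potential gives each vertex $v$ a \emph{leg}
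$\ell_v\in[n]$ and a \emph{height} $y_v\ge0$. For a leg $i$, put
$y_v^{(i)}=y_v$ if $\ell_v=i$, and $y_v^{(i)}=-y_v$ otherwise. With
$\chi(z)=\max\{-1,\min\{1,z\}\}$, define
\[
\ex_i(v)=\sum_u c_{uv}\,\chi\bigl(y_v^{(i)}-y_u^{(i)}\bigr).
\]
A \emph{test} specifies a set $U$ of \emph{anchors}, and a leg and a demand
$b_t\ge0$ for each $t\in U$. Let $\varepsilon=1/(2n)$. A potential
\emph{passes} the test if the following hold.
\begin{itemize}
\item[(a)] Each anchor $t$ is on its specified leg, and
$\ex_{\ell_t}(t)\ge b_t-\varepsilon$.
\item[(b)] Each non-anchor $v$ with $y_v>0$ has
$|\ex_{\ell_v}(v)|\le\varepsilon$.
\item[(c)] Each non-anchor $v$ with $y_v=0$ has $\ex_i(v)\ge-\varepsilon$ for
every leg $i$.
\end{itemize}

\textbf{The certificate.} Supply a set $S^*$ that separates $T$ and has
capacity $p$. Supply an integer $L\le\log_2 n$ and a \emph{rank} in
$\{0,\dots,L\}$ for each terminal, with exactly one terminal of rank $L$. Let
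$T_j$ consist of the terminals of rank at least $j$. For each $j<L$, supply
one potential passing each of two tests with anchor set $T_j$.
\begin{itemize}
\item \emph{Isolation.} Every anchor has its own leg and demand $p$.
\item \emph{Drainage.} Anchors of rank $j$ have leg $1$ and demand $p/2$. The
other anchors have leg $2$ and demand $0$.
\end{itemize}
All heights are multiples of $1/Q$ in $[0,n^3W]$, where $Q=8n^2W$. The
verifier checks all of these conditions.

\smallskip
\textbf{Correctness.} Take the side of a cut that avoids the terminal of rank
$L$, and let $j$ be the largest rank on that side. If one terminal there has
rank $j$, isolation bounds the cut below by $p-1/2$. If several do, drainage
gives the same bound. Capacities are integers, so the cut has capacity at
least $p$.

\smallskip
\textbf{Existence.} A multiflow among the terminals shows that half of them
can be drained. The potentials minimize an energy on the star and are then
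rounded up.
\end{minipage}}
\end{figure}

\subsection{Results}
Table~\ref{tab:results} compares the consequences of Theorem~\ref{thm:main}
and its proof with the best earlier bounds that we know.

\begin{table}[ht]
\centering
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.27\textwidth}
>{\raggedright\arraybackslash}p{0.37\textwidth}
>{\raggedright\arraybackslash}p{0.28\textwidth}@{}}
\toprule
\textbf{Model} & \textbf{Previous bound} & \textbf{Here}\\
\midrule
\textbf{Broadcast proof-labeling}\newline label bits
& $O(p\log n)$, from~\cite{Edm73,BFJ95};\newline
  $O(|T|\log(n+p))$, from~\cite{Tra26}
& $O(\log|T|\cdot\log(n+p))$\\ \addlinespace
\textbf{Annotated streaming}\newline total cost
& $\tO(n|T|)$, from~\cite{Tra26}
& $\tO(n)$\\ \addlinespace
\textbf{Algorithms}\newline max-flow calls
& $O(\log^3 n)$, randomized~\cite{LP20};\newline
  $\log^{O(1)}n$, deterministic~\cite{DL24}
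& $O(\log^2|T|)$, deterministic\\
\bottomrule
\end{tabular}
\caption{Bounds for the exact value $p=\lambda(T)$ with a general terminal
set. The streaming row assumes polynomially bounded capacities.}
\label{tab:results}
\end{table}

\paragraph{Broadcast proof-labeling.}
Our main application answers the question above.

\begin{theorem}[Local certification; see Section~\ref{sec:pls}]
\label{thm:pls}
In undirected graphs with arbitrary nonnegative integer capacities, the
predicate $\lambda(T)=p$ has a one-round broadcast proof-labeling scheme with
$O(\log|T|\cdot\log(n+p))$ bits per vertex.
\end{theorem}

For polynomially bounded capacities, this is $O(\log^2n)$. The tree-packing
bound in Table~\ref{tab:results} comes from listing a parent and a depth in
each of $p$ trees. Such packings also serve as certificates for Gomory--Hu
trees of unit-capacity graphs~\cite{AKT21a}. For $T=V$ in simple unit-capacity
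graphs, the two earlier bounds can be combined with Matula's dominating-set
argument~\cite{Mat87} to give $\tO(\sqrt n)$ bits, which is still polynomial.

We do not determine the exact label size. The lower bound of
Proposition~\ref{prop:logp} is $\Omega(\log(p+1))$, which leaves a factor
$O(\log|T|)$ when $p\ge n^{\Omega(1)}$. Undirectedness cannot be dropped from
the theorem: rooted Steiner connectivity in directed graphs needs
$\Omega(n)$-bit labels (Proposition~\ref{prop:directed}).

\paragraph{Streaming verification.}
The checks are linear in the capacities, so they can be carried out on a
sketch computed before the certificate arrives.

\begin{theorem}[Streaming Steiner cut; see Section~\ref{sec:stream}]
\label{thm:stream}
For turnstile streams with final capacities in $\{0,\dots,W\}$, the value
$\lambda(T)$ has an online annotation scheme with perfect completeness and
polynomially small soundness error. Help and space are each
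$O(n\log|T|\cdot\log(nW))$ bits.
\end{theorem}

The total cost must be $\Omega(n)$ (Proposition~\ref{prop:index}). For $T=V$,
there are also multi-pass algorithms in $\tO(n)$ space that need no
prover~\cite{MN20}. Theorem~\ref{thm:stream} uses one pass and covers every
terminal set.

\paragraph{Deterministic algorithms.}
A hierarchy of terminal sets like the one in Box~1 can be found efficiently.

\begin{theorem}[Deterministic Steiner cut; see Section~\ref{sec:alg}]
\label{thm:alg}
A minimum Steiner cut can be computed deterministically with $O(\log^2|T|)$
maximum-flow calls on networks with $O(n)$ vertices and $O(n+m)$ arcs, and
$\tO(n+m)$ further operations.
\end{theorem}

Li and Panigrahi~\cite{LP20} introduced the plan of alternating isolating cuts
with a step that thins out the terminals. Their thinning step uses expander
decompositions. Ding and Li~\cite{DL24} implement it with polylogarithmically
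many flows through a cut-matching game. Ours uses $O(\log|T|)$ independent
flows.

\subsection{Technical overview}
\paragraph{Isolating all terminals with one potential.}
A cut \emph{isolates} a terminal if that terminal is the only one on its side.
To bound all isolating cuts, we place the vertices in a star: a union of rays
glued at height $0$, one ray per terminal. An edge carries its capacity times
the distance between its endpoints, with the distance clipped at $1$. Along a
leg, check~(b) is the approximate conservation of~\cite{Tra26}. At the center,
check~(c) says that no leg contributes noticeably more than half of what
arrives, so flow from one leg can continue into the others. Star-valued duals
are classical for minimum-cost multiflows~\cite{Kar94,Hir15}. Here we combine
them with the clipping and rounding of~\cite{Tra26}, so that they encode the
primal solution as well.

\paragraph{Halving the terminals.}
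Isolating cuts are not enough, as two cliques joined by one edge show.
Suppose, however, that all of them have capacity at least $p$. By the
Lov\'asz--Cherkassky theorem, every terminal can exchange $p$ units with the
other terminals, all at the same time. Take a maximum cut of the resulting
demand graph on the terminals, and let $X$ be its larger side. Each terminal
of $X$ then sends at least $p/2$ units out of $X$, and these amounts form a
single flow.

Now consider a set all of whose terminals lie in $X$. If it has exactly one,
it is an isolating cut. If it has two or more, it emits at least $p$ units of
that flow. Hence every cut of capacity below $p$ that separates the terminals
also separates those outside $X$, and $X$ can be discarded. The two cases meet
exactly, so no approximation is incurred, and $\log_2|T|$ repetitions leave
one terminal. We have not seen this halving step before. It does not follow
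from submodularity alone: it fails for a hypergraph with one hyperedge
containing many terminals.

\subsection{A cycle}
\begin{example}
Take the unit-capacity cycle on $\mathbb Z/2^L\mathbb Z$ with $L\ge2$, $T=V$
and $p=2$. Every maximum flow between two vertices uses all edges, so the
$n-1$ classical flows overlap everywhere. Let $T_j$ be the multiples of $2^j$.

For isolation, put each vertex on the leg of a nearest anchor, at height
$2^{j-1}$ minus its distance from that anchor. Every edge carries one unit,
and every anchor has excess $2$. For $j\ge1$, a vertex midway between two
anchors lies at the center and receives one unit from each of two legs.

For drainage, put each vertex outside $T_{j+1}$ on leg $1$, at a height equal
to half its distance from $T_{j+1}$. Give the vertices of $T_{j+1}$ height
$0$. Each terminal of rank $j$ sends half a unit in each direction, meeting
its demand $p/2=1$.
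\end{example}

\section{Preliminaries}
The graph $G=(V,E)$ is undirected, with $V=[n]$ and without loops or parallel
edges. Capacities $c_{uv}=c_{vu}$ lie in $\{0,\dots,W\}$, and are $0$ on
non-edges. For $S\subseteq V$, write $c(S)=\sum_{u\in S,\,v\notin S}c_{uv}$.
The notation $\tO(\cdot)$ suppresses factors polylogarithmic in $n$.

\begin{definition}[Steiner and isolating cuts]
A set $S$ \emph{separates} $U\subseteq V$ if $\emptyset\ne S\cap U\ne U$. The
least capacity of such a set is $\lambda(U)$, with $\lambda(U)=\infty$ when
$|U|=1$. For $|U|\ge2$ and $t\in U$, put
$\mu_U(t)=\min\{c(S):S\cap U=\{t\}\}$.
\end{definition}

If $U\subseteq T$ and $|U|\ge2$, then $\mu_U(t)\ge\lambda(U)\ge\lambda(T)$.
The certificate relies on one external result.

\begin{theorem}[Lov\'asz~\cite{Lov76}, Cherkassky~\cite{Che77}; fractional
form]\label{thm:lc}
Let $|U|\ge2$. There is a family of paths, each joining two distinct vertices
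of $U$, with nonnegative real weights such that the following hold. The total
weight through each edge is at most its capacity. For each $t\in U$, the paths
with an end at $t$ have total weight $\mu_U(t)$.
\end{theorem}

We write $D_{tu}=D_{ut}$ for the total weight of the paths joining $t$ and
$u$, so $\sum_uD_{tu}=\mu_U(t)$. The next two results are needed only in
Section~\ref{sec:alg}.

\begin{theorem}[Isolating cuts~\cite{LP20,AKT21b}]\label{thm:iso}
For $|U|\ge2$, cuts attaining $\mu_U(t)$ for all $t\in U$ can be found
deterministically with $O(\log|U|)$ maximum-flow calls on networks with $O(n)$
vertices and $O(n+m)$ arcs, and $\tO(n+m)$ further operations.
\end{theorem}

\begin{theorem}[Porat and Rothschild~\cite{PR11}; special case]
\label{thm:code}
For $k\ge2$, one can construct deterministically, in time
$k\log^{O(1)}k$, a set of $k$ words of length $N=O(\log k)$ over an alphabet
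of size $8$, any two of which differ in at least $3N/4$ positions.
\end{theorem}

\section{The min-cut certificate}\label{sec:cert}
We use the notation of Box~1. Given a test with anchor set $U$, put $b_v=0$
for $v\notin U$ and $b(S)=\sum_{v\in S}b_v$. Call a set $S$ \emph{one-legged}
if all anchors in $S$ have the same specified leg. The test is \emph{feasible}
if $c(S)\ge b(S)$ for every one-legged $S$.

\subsection{Soundness (two tests catch every cut)}
\begin{lemma}[A cut bound from a star potential]\label{lem:sound}
If some potential passes a test, then $c(S)\ge b(S)-1/2$ for every one-legged
set $S$.
\end{lemma}
\begin{proof}
Let $i$ be a leg containing all anchors of $S$. Split $S$ into
\[
S^+=\{v\in S:\ell_v=i\text{ or }y_v=0\},\qquad S^-=S\setminus S^+ .
\]
The vertices of $S^-$ are non-anchors of positive height on legs other than
$i$. Consider
\[
\Sigma=\sum_{v\in S^+}\ex_i(v)-\sum_{v\in S^-}\ex_{\ell_v}(v).
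\]
Checks (a)--(c) give $\ex_i(v)\ge b_v-\varepsilon$ on $S^+$, and check (b)
gives $\ex_{\ell_v}(v)\le\varepsilon$ on $S^-$. Therefore
$\Sigma\ge b(S)-n\varepsilon=b(S)-1/2$.

Next we expand $\Sigma$ by edges. An edge leaving $S$ occurs once, with a
coefficient in $[-1,1]$. An edge $uv$ inside $S$ occurs twice. Since $\chi$ is
odd, the total coefficient of $c_{uv}$ is as follows.
\begin{itemize}
\item If $u,v\in S^+$, it is $\chi(y_v-y_u)+\chi(y_u-y_v)=0$.
\item If $v\in S^+$ and $u\in S^-$, then $y_u^{(i)}=-y_u$ and
$y_v^{(\ell_u)}=-y_v$. The coefficient is $\chi(y_v+y_u)-\chi(y_u+y_v)=0$.
\item If $u,v\in S^-$ share a leg, it is $-\chi(y_v-y_u)-\chi(y_u-y_v)=0$.
\item If $u,v\in S^-$ lie on different legs, it is $-2\chi(y_u+y_v)\le0$.
\end{itemize}
Hence $\Sigma\le c(S)$.
\end{proof}

\begin{lemma}[Accepted values are exact]\label{lem:exact}
If the verifier of Box~1 accepts, then $\lambda(T)=p$.
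\end{lemma}
\begin{proof}
The set $S^*$ shows that $\lambda(T)\le p$. Let $S$ be any set separating $T$.
Since $c(S)=c(V\setminus S)$, we may assume that $S$ omits the unique terminal
of rank $L$. Let $j<L$ be the largest rank of a terminal in $S$. Every vertex
of $S\cap T_j$ then has rank exactly $j$.

If $|S\cap T_j|=1$, then $S$ is one-legged in the isolation test of level $j$,
with $b(S)=p$. If $|S\cap T_j|\ge2$, then $S$ is one-legged in the drainage
test of level $j$, with $b(S)\ge2\cdot p/2$. In both cases
Lemma~\ref{lem:sound} yields $c(S)\ge p-1/2$. As $c(S)$ and $p$ are integers,
$c(S)\ge p$.
\end{proof}

\subsection{Completeness (why half the terminals can go)}
\begin{lemma}[Halving]\label{lem:halve}
Let $|U|\ge2$, and suppose that $\mu_U(t)\ge p$ for all $t\in U$. There is a
set $X\subsetneq U$ with $|X|\ge|U|/2$ such that
\[
c(S)\ge\frac p2\,|S\cap X|\qquad\text{whenever }S\cap U\subseteq X .
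\]
\end{lemma}
\begin{proof}
Take the paths of Theorem~\ref{thm:lc}. Among the partitions of $U$ into two
nonempty parts, choose one that maximizes the total $D$-weight between the
parts. Every $t\in U$ has at least half of its $D$-weight going to the
opposite part. This is clear if $t$ is alone in its part, and otherwise moving
$t$ would improve the partition.

Let $X$ be a part with $|X|\ge|U|/2$, and suppose $S\cap U\subseteq X$. Every
path from $S\cap X$ to $U\setminus X$ crosses the cut $S$ and has exactly one
end in $X$. Since the paths respect the capacities,
\[
c(S)\ge\sum_{t\in S\cap X}\ \sum_{u\in U\setminus X}D_{tu}
\ge\sum_{t\in S\cap X}\frac{\mu_U(t)}2\ge\frac p2\,|S\cap X|.\qedhere
\]
\end{proof}

\paragraph{Minimizing an energy on the star.}
For a star potential, let $d(u,v)=|y_u-y_v|$ if $\ell_u=\ell_v$, and
$d(u,v)=y_u+y_v$ otherwise. Let $h(z)=z^2/2$ for $|z|\le1$, and $h(z)=|z|-1/2$
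for $|z|\ge1$. The function $h$ is even and differentiable, with $h'=\chi$ and
$h(z)\ge|z|-1/2$.

\begin{lemma}[Real potentials]\label{lem:real}
For every feasible test, there is a potential with heights in $[0,n^3W]$ that
satisfies checks (a)--(c) with $\eta=1/(4n)$ in place of $\varepsilon$.
\end{lemma}
\begin{proof}
Over all star potentials that keep the anchors on their specified legs,
minimize
\[
\Phi=\sum_{\{u,v\}\in E}c_{uv}\,h(d(u,v))-\sum_vb_vy_v+\eta\sum_vy_v .
\]

We first bound $\Phi$ below. For a leg $i$ and $\theta>0$, the set
$S_{i,\theta}=\{v:\ell_v=i,\ y_v>\theta\}$ is one-legged. The distance
$d(u,v)$ is the sum over $i$ of the measure of those $\theta$ for which
$S_{i,\theta}$ contains exactly one of $u,v$. Feasibility therefore gives
\[
\sum_{\{u,v\}\in E}c_{uv}\,d(u,v)
=\sum_i\int_0^\infty c(S_{i,\theta})\,d\theta
\ge\sum_i\int_0^\infty b(S_{i,\theta})\,d\theta=\sum_vb_vy_v .
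\]
The total capacity is at most $n^2W/2$ and $h(z)\ge|z|-1/2$, so
\begin{equation}\label{eq:coercive}
\Phi\ge\eta\sum_vy_v-\frac{n^2W}4 .
\end{equation}
There are finitely many assignments of legs. For each of them, $\Phi$ is
continuous in the heights, and it is coercive by~\eqref{eq:coercive}. Thus a
minimizer exists. Setting all heights to zero gives $\Phi=0$, so at a
minimizer $\sum_vy_v\le n^2W/(4\eta)=n^3W$.

Fix a minimizer and a vertex $v$. Let $i=\ell_v$, or let $i$ be any leg if $v$
is a non-anchor of height zero. In the latter case, moving $v$ to leg $i$
changes no distance. If $v$ is placed at height $z$ on leg $i$, its distance
to another vertex $u$ is $|z-y_u^{(i)}|$. The derivative of $\Phi$ in $z$, at
$z=y_v$, is therefore
\[
\sum_uc_{uv}\,\chi\bigl(y_v-y_u^{(i)}\bigr)-b_v+\eta=\ex_i(v)-b_v+\eta .
\]
By minimality, this derivative is zero if $y_v>0$ and nonnegative if $y_v=0$.
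These conditions imply (a), (b) and (c) with tolerance $\eta$.
\end{proof}

\subsection{Rounding the heights}
\begin{lemma}[Rounded star potentials]\label{lem:round}
Every feasible test is passed by a potential whose heights are multiples of
$1/Q$ in $[0,n^3W]$, where $Q=8n^2W$.
\end{lemma}
\begin{proof}
Take the potential of Lemma~\ref{lem:real}, keep its legs, and round its
heights \emph{up} to multiples of $1/Q$. The bound $n^3W$ is preserved because
it is a grid point. Zero heights stay zero and positive heights stay positive,
so each vertex remains subject to the same check.

Each argument of $\chi$ moves by less than $2/Q$, and $\chi$ is $1$-Lipschitz.
Every $\ex_i(v)$ therefore moves by at most $2nW/Q=1/(4n)$. The total error is
at most $\eta+1/(4n)=\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Soundness is Lemma~\ref{lem:exact}. Suppose that $\lambda(T)=p$. Let $S^*$ be
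a minimum Steiner cut, and put $T_0=T$. While $|T_j|\ge2$, we have
$\mu_{T_j}(t)\ge p$ for all $t\in T_j$. Apply Lemma~\ref{lem:halve} to obtain
$X_j$, and put $T_{j+1}=T_j\setminus X_j$. These sets are nonempty and at
least halve in size, so $|T_L|=1$ for some $L\le\log_2|T|$. Give a terminal
$t$ the rank $\max\{j:t\in T_j\}$.

The isolation test of level $j$ is feasible because $\mu_{T_j}(t)\ge p$. In
the drainage test, a one-legged set $S$ either has $b(S)=0$ or satisfies
$S\cap T_j\subseteq X_j$. Lemma~\ref{lem:halve} covers the second case, so
this test is feasible too. Lemma~\ref{lem:round} now supplies all $2L$
potentials.

A leg and the integer $Qy_v\le8n^5W^2$ take $O(\log(nW))$ bits. After
multiplication by $Q$, all checks compare integers of this length. (Claims
with $p>nW$ are rejected at once.) Checks (a) and (b) take one scan of the
edges at a vertex. For check (c), where $y_v=0$, put
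\begin{equation}\label{eq:center}
a_i=\sum_{u:\ \ell_u=i}c_{uv}\min\{y_u,1\},\qquad A=\sum_ia_i,
\qquad\text{so that}\qquad\ex_i(v)=A-2a_i .
\end{equation}
Only legs of neighbors of $v$ can violate (c), and their sums $a_i$ are
accumulated in one scan. Each test thus costs $O(n+m)$ operations.
\end{proof}

\section{Applications}
\subsection{Broadcast proof-labeling schemes}\label{sec:pls}
\paragraph{Model.}
We follow~\cite{KKP10,Tra26}. The graph is connected as a communication
network, although edges may have capacity zero. Vertices have distinct
$O(\log n)$-bit identifiers. Each knows $p$, its incident capacities, and
whether it is a terminal. It sees its own label and the label at the other end
of each incident edge. On a true instance, some labeling must be accepted by
all vertices. On a false instance, every labeling must be rejected by at least
one vertex.

\begin{proof}[Proof of Theorem~\ref{thm:pls}]
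Replace each capacity by $\min\{c_{uv},p+1\}$. This leaves $\min\{c(S),p+1\}$
unchanged for every $S$, so it preserves the predicate and lets us take
$W=p+1$.

The label of $v$ contains its identifier, the numbers $n$ and $L$, its side of
$S^*$, its rank if it is a terminal, and its leg and height in each of the
$2L$ potentials. Legs are named by identifiers in the isolation tests; the
names play no role in the proofs above. Neighbors check that they agree on $n$
and $L$. Each vertex can evaluate (a)--(c) from its input and the labels it
sees.

The remaining conditions of Box~1 concern five sums over the vertices: the
number of vertices, the number of terminals of rank $L$, the number of
terminals on each side of $S^*$, and $c(S^*)$. We certify them by the standard
spanning-tree method~\cite{KKP10,GS16}. Each label carries a root identifier,
a parent, a depth, and the five sums over the subtree of its vertex. A vertex
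checks these against its neighbors and its own contribution, and the root
checks the totals. This adds $O(\log(n+p))$ bits.

If all vertices accept, the labels form a certificate accepted in Box~1.
Theorem~\ref{thm:main} gives both correctness and the label size.
\end{proof}

The following lower bounds use the usual technique of mixing two accepted
instances, as in~\cite{GS16,PP22,Tra26}. Identifiers are fixed throughout.

\begin{proposition}[Undirected lower bound]\label{prop:logp}
For $n\ge4$, certifying $\lambda(V)=p$ requires labels of $\Omega(\log(p+1))$
bits.
\end{proposition}
\begin{proof}
Take a cycle $u_1u_2v_2v_1$. For $a,a'\in\{0,\dots,p\}$, give $u_1u_2$
capacity $a$ and give $v_1v_2$ capacity $p-a'$. Give the other two edges
capacity $p+1$, and attach the remaining vertices to $v_1$ by edges of
capacity $p+1$. The $p+1$ instances with $a=a'$ are true. Fix an accepted
labeling of each.

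Suppose that the instances for $a<a'$ have the same four labels on the cycle.
Take $u_1,u_2$ from the first and all other vertices from the second. Every
vertex has a view that it accepts, yet $\{u_1,v_1\}$ together with the
attached vertices is a cut of capacity $p+a-a'<p$. So the four labels take at
least $p+1$ joint values.
\end{proof}

\begin{proposition}[Directed lower bound]\label{prop:directed}
In directed networks with a root $r$, terminals $T$ and capacities at most
$n$, certifying $\min_{t\in T}\MaxFlow(t,r)=p$ requires labels of $\Omega(n)$
bits, even with communication in both directions along arcs.
\end{proposition}
\begin{proof}
Use the root and vertices $t_i,a_i,b_i,a'_i,b'_i,z_i$ for $i\in[k]$, where the
$t_i$ are the terminals. Include the arcs $t_i\to a_i$ and $t_i\to b_i$ with
capacity $k$, and the arcs $a'_j\to z_j$, $b'_j\to z_j$ and $z_j\to r$ with
capacity $1$. For $x,w\in\{0,1\}^{k\times k}$, give $a_i\to a'_j$ capacity
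$x_{ij}$ and give $b_i\to b'_j$ capacity $w_{ij}$. Then $\MaxFlow(t_i,r)$ is
the number of $j$ with $x_{ij}+w_{ij}\ge1$.

For $p=k$, the $2^{k^2}$ instances $(x,\mathbf 1-x)$ are true. Suppose that
two of them, for $x$ and $x'$, share an accepted labeling, where $x_{ij}=0$
and $x'_{ij}=1$. No vertex sees capacities from both matrices, so the false
instance $(x,\mathbf 1-x')$ is accepted too. The $6k+1$ labels must therefore
take $2^{k^2}$ joint values.
\end{proof}

\subsection{Annotated streaming}\label{sec:stream}
\paragraph{Model.}
We use the online model of~\cite{CCMT14}. The verifier knows $n$, $W$ and $T$,
has private randomness, and reads a stream of additive capacity updates once.
An untrusted prover may insert help that depends on the stream so far, but not
on the verifier's coins. In our scheme all help comes after the stream. The
total cost is the length of the help plus the verifier's space.

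\begin{proof}[Proof of Theorem~\ref{thm:stream}]
The help begins with $p$ and the certificate of Box~1, which the verifier
stores.

\emph{Reducing the checks to linear forms.} Check (c) is a family of
inequalities at a single vertex, and we first replace it by three. In the
notation of~\eqref{eq:center}, the prover names a leg $i^*$, and the verifier
requires
\[
2\sum_{i<i^*}a_i\le A,\qquad 2\sum_{i>i^*}a_i\le A,\qquad
2a_{i^*}\le A+\varepsilon .
\]
These inequalities imply (c). Conversely, if (c) holds, they hold for a
weighted median $i^*$. All checks, including the value of $c(S^*)$, now depend
on the capacities only through $O(L)$ vectors of the form
\[
s_v=\sum_uc_{uv}\,\kappa(v,u)\qquad(v\in V).
\]
Here $\kappa(v,u)$ is an integer of absolute value at most $Q$ that can be
computed from the stored help. In particular, $|s_v|\le B:=nWQ$.

\emph{Verifying the linear forms.} We apply the polynomial check
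of~\cite{CCMT14,Tha16} in the form used in~\cite{Tra26}. For an integer
constant $\gamma\ge1$, let $P$ be the least prime above
$\max\{2B,2n^{\gamma+1}\}$. Let $\vartheta_1,\dots,\vartheta_n$ be the
Lagrange basis on $[n]$ over $\mathbb F_P$. The verifier draws a uniform
$\zeta\in\mathbb F_P$ before the stream and maintains the $n$ linear sketches
$\alpha_u=\sum_v\vartheta_v(\zeta)c_{uv}$. For each $\kappa$, the polynomial
\[
\mathcal E(Z)=\sum_u\Bigl(\sum_v\vartheta_v(Z)\,c_{uv}\Bigr)
\Bigl(\sum_v\vartheta_v(Z)\,\kappa(v,u)\Bigr)
\]
has degree at most $2n-2$ and satisfies $\mathcal E(v)\equiv s_v\pmod P$. The
verifier can compute $\mathcal E(\zeta)$ from the sketches and the stored
help.

The prover sends claimed values of $\mathcal E$ at $1,\dots,2n-1$, with the
first $n$ written as integers in $[-B,B]$. The verifier checks that their
interpolating polynomial agrees with $\mathcal E$ at $\zeta$. It then runs
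Box~1 on the claimed values $s_v$, and outputs $p$ if everything passes.

Honest help passes for every $\zeta$. If a false $p$ passes Box~1, then by
Lemma~\ref{lem:exact} some claimed $s_v$ is wrong. It is also wrong modulo
$P$, because $P>2B$. The corresponding interpolant then differs from
$\mathcal E$, and agrees with it at $\zeta$ with probability at most
$(2n-2)/P<n^{-\gamma}$. For a true claim, help and space consist of
$O(n\log|T|)$ numbers of $O(\log(nW))$ bits. The verifier enforces this bound
by rejecting $L>\log_2|T|$.
\end{proof}

\begin{proposition}[Optimality]\label{prop:index}
Every bounded-error online scheme for $\lambda(V)$ with capacities $O(n)$ has
total cost $\Omega(n)$.
\end{proposition}
\begin{proof}
An online scheme for \textsc{Index} on $N$ bits with help $H\ge1$ and space
$M$ satisfies $HM=\Omega(N)$~\cite{CCMT14}. Encode $k^2$ bits $x_{ab}$ as the
capacities of a bipartite graph with $k$ vertices on each side. Join each of
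these vertices to a new vertex $z$, so that its incident capacities sum to
$k$.

Given an index $(a,b)$, append edges of capacity $3k$ from a new vertex $w$ to
$a$ and $b$, and from a new vertex $z'$ to every vertex outside
$\{a,b,w,z'\}$. The only cut that avoids these edges is $\{a,b,w\}$. Hence
$\lambda(V)=2k-2x_{ab}$, which reveals the bit. Since $n=2k+3$, we get
$HM=\Omega(n^2)$ and so $H+M=\Omega(n)$.
\end{proof}

\subsection{A deterministic algorithm}\label{sec:alg}
\paragraph{Model.}
The algorithm has a subroutine that returns a maximum flow in a directed
network. An undirected edge is represented by two opposite arcs. We use the
multiflow of Theorem~\ref{thm:lc} only in the analysis.

\begin{lemma}[Constructive thinning]\label{lem:thin}
Let $|U|=k\ge2$ and $p=\min_{t\in U}\mu_U(t)>0$. Given $p$, one can find a set
$X\subsetneq U$ with $|X|\ge k/16$ and
\[
\lambda(U)=\min\{p,\ \lambda(U\setminus X)\},
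\]
using $O(\log k)$ maximum-flow calls and $\tO(n+m)$ further operations.
\end{lemma}
\begin{proof}
Assign the words of Theorem~\ref{thm:code} to the vertices of $U$. For a
position $i\in[N]$ and a symbol $s$, let $A_{i,s}$ consist of the vertices of
$U$ whose word has $s$ in position $i$. Join a new source to each vertex of
$A_{i,s}$ by an arc of capacity $p$, merge $U\setminus A_{i,s}$ into the sink,
and compute a maximum flow. (If $A_{i,s}=U$, take the zero flow.) Let
$F_{i,s}$ be its value. Let $X_{i,s}$ be the set of vertices whose source arc
carries at least $p/2$. We return a largest set $X=X_{i,s}$. It is not all of
$U$, since $A_{i,s}=U$ gives $X_{i,s}=\emptyset$.

\emph{Size.} Since $\sum_uD_{tu}\ge p$, we can choose numbers
$0\le d_{tu}\le D_{tu}$ with $\sum_ud_{tu}=p$ for each $t$. They need not be
symmetric. For every $t\in A_{i,s}$ and $u\in U\setminus A_{i,s}$, send
$d_{tu}$ units from $t$ along the paths joining $t$ to $u$, stopping at the
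sink. This flow is feasible, so $F_{i,s}$ is at least the sum of these
$d_{tu}$.

Every two words differ in at least $3N/4$ positions. Averaging over the
positions gives an $i$ with $\sum_sF_{i,s}\ge3pk/4$. As
$\sum_s|A_{i,s}|=k$, one of the eight symbols $s$ satisfies
\[
F_{i,s}-\frac p2\,|A_{i,s}|\ge\frac{pk}{32}.
\]
A source arc carries at most $p$ if its head lies in $X_{i,s}$, and less than
$p/2$ otherwise. The left side is thus at most $\frac p2|X_{i,s}|$, and
$|X|\ge k/16$ follows.

\emph{Connectivity.} Clearly $\lambda(U)\le\min\{p,\lambda(U\setminus X)\}$.
For the converse, let $S$ separate $U$ but not $U\setminus X$. After
complementing if necessary, $\emptyset\ne S\cap U\subseteq X$. If
$|S\cap U|=1$, then $c(S)\ge p$ by the definition of $p$. Otherwise, $S$
contains no vertex merged into the sink, and the flow that defined $X$ brings
at least $2\cdot p/2$ units from the source into $S$. All of it must leave
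$S$, so again $c(S)\ge p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Start with $U=T$. While $|U|\ge2$, compute the isolating cuts of $U$ by
Theorem~\ref{thm:iso} and record the cheapest, of capacity $p$. Stop if $p=0$.
Otherwise, replace $U$ by $U\setminus X$ using Lemma~\ref{lem:thin}.

Each recorded cut separates $T$, and induction on Lemma~\ref{lem:thin} shows
that the cheapest of them has capacity $\lambda(T)$. The size of $U$ shrinks
by a factor of at least $16/15$ in each iteration. There are thus
$O(\log|T|)$ iterations, each making $O(\log|T|)$ calls.
\end{proof}

\section{Open problems}
\begin{enumerate}
\item \textbf{The last logarithm.} For polynomially bounded capacities, is the
optimal label size for global minimum cut $\Theta(\log n)$,
$\Theta(\log^2n)$, or something in between?
\item \textbf{All pairs.} Can the Gomory--Hu tree of a weighted graph be
certified with polylogarithmic labels? Our halving step needs one threshold
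$p$ common to all terminals.
\item \textbf{Directed graphs.} What label size does global minimum cut need
in directed graphs? Proposition~\ref{prop:directed} relies on vertices that
are not terminals.
\end{enumerate}

\noindent\textbf{AI disclosure.} This paper was written by Claude (Anthropic).

\begin{thebibliography}{HLRW24}
\small
\bibitem[AKT21a]{AKT21a} A.~Abboud, R.~Krauthgamer, and O.~Trabelsi. New
algorithms and lower bounds for all-pairs max-flow in undirected graphs.
\emph{Theory of Computing}, 2021.
\bibitem[AKT21b]{AKT21b} A.~Abboud, R.~Krauthgamer, and O.~Trabelsi. Subcubic
algorithms for Gomory--Hu tree in unweighted graphs. \emph{STOC}, 2021.
\bibitem[BFJ95]{BFJ95} J.~Bang-Jensen, A.~Frank, and B.~Jackson. Preserving
and increasing local edge-connectivity in mixed graphs. \emph{SIAM J. Discrete
Math.}, 1995.
\bibitem[BFP24]{BFP24} N.~Bousquet, L.~Feuilloley, and T.~Pierron. Local
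certification of graph decompositions and applications to minor-free classes.
\emph{J. Parallel Distrib. Comput.}, 2024.
\bibitem[CCMT14]{CCMT14} A.~Chakrabarti, G.~Cormode, A.~McGregor, and
J.~Thaler. Annotations in data streams. \emph{ACM Trans. Algorithms}, 2014.
\bibitem[Che77]{Che77} B.~V. Cherkassky. A solution of a problem of
multicommodity flows in a network. \emph{Ekonomika i Matematicheskie Metody},
1977.
\bibitem[DL24]{DL24} M.~Ding and J.~Li. Deterministic minimum Steiner cut in
maximum flow time. \emph{ESA}, 2024.
\bibitem[Edm73]{Edm73} J.~Edmonds. Edge-disjoint branchings. In
\emph{Combinatorial Algorithms}, 1973.
\bibitem[GS16]{GS16} M.~G\"o\"os and J.~Suomela. Locally checkable proofs in
distributed computing. \emph{Theory of Computing}, 2016.
\bibitem[Hir15]{Hir15} H.~Hirai. L-extendable functions and a proximity
scaling algorithm for minimum cost multiflow problem. \emph{Discrete
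Optimization}, 2015.
\bibitem[HLRW24]{HLRW24} M.~Henzinger, J.~Li, S.~Rao, and D.~Wang.
Deterministic near-linear time minimum cut in weighted graphs. \emph{SODA},
2024.
\bibitem[Kar94]{Kar94} A.~V. Karzanov. Minimum cost multiflows in undirected
networks. \emph{Math. Programming}, 1994.
\bibitem[Kar00]{Kar00} D.~R. Karger. Minimum cuts in near-linear time.
\emph{J. ACM}, 2000.
\bibitem[KKP10]{KKP10} A.~Korman, S.~Kutten, and D.~Peleg. Proof labeling
schemes. \emph{Distributed Computing}, 2010.
\bibitem[Lov76]{Lov76} L.~Lov\'asz. On some connectivity properties of
Eulerian graphs. \emph{Acta Math. Acad. Sci. Hungar.}, 1976.
\bibitem[LP20]{LP20} J.~Li and D.~Panigrahi. Deterministic min-cut in
poly-logarithmic max-flows. \emph{FOCS}, 2020.
\bibitem[Mat87]{Mat87} D.~W. Matula. Determining edge connectivity in $O(nm)$.
\emph{FOCS}, 1987.
\bibitem[MN20]{MN20} S.~Mukhopadhyay and D.~Nanongkai. Weighted min-cut:
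sequential, cut-query, and streaming algorithms. \emph{STOC}, 2020.
\bibitem[PP22]{PP22} B.~Patt-Shamir and M.~Perry. Proof-labeling schemes:
broadcast, unicast and in between. \emph{Theoret. Comput. Sci.}, 2022.
\bibitem[PR11]{PR11} E.~Porat and A.~Rothschild. Explicit nonadaptive
combinatorial group testing schemes. \emph{IEEE Trans. Inform. Theory}, 2011.
\bibitem[Tha16]{Tha16} J.~Thaler. Semi-streaming algorithms for annotated
graph streams. \emph{ICALP}, 2016.
\bibitem[Tra26]{Tra26} O.~Trabelsi. Rounded potentials certify exact maximum
flow. arXiv:2611.20475, 2026.
\end{thebibliography}
\end{document}
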